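# Deterministic Column-Based Matrix Reconstruction in Nearly Input-Sparsity Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that near-optimal columns of a sparse matrix can be selected without randomness, at a cost per nonzero entry that is an arbitrarily small power of the rank. For every fixed $\delta>0$, our algorithm picks $r$ columns of an $m\times n$ matrix $X$ whose span reconstructs $X$ with squared Frobenius error at most $(1+\varepsilon)\frac{r+1}{r+1-k}$ times that of the best rank-$k$ approximation, plus $\eta\|X\|_F^2$. It uses $\widetilde O(\mathrm{nnz}(X)\varepsilon^{-6}(r/\eta)^\delta+(m+n)\,\mathrm{poly}(r/\eta))$ bit operations. The ratio $\frac{r+1}{r+1-k}$ is that of Guruswami and Sinop, and is optimal up to lower order terms. We also obtain deterministic coresets and low-rank factorizations in the same time.

## 1 Introduction

Let $X$ be an $m\times n$ matrix with columns $x_1,\dots,x_n$, and let $X_{(k)}$ be its best rank-$k$ approximation. For a set $C$ of columns, write $X_C^\Pi$ for the orthogonal projection onto their span. Guruswami and Sinop [14] proved that for every $r\ge k$, some set $C$ of $r$ columns satisfies

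$$(1.1)\qquad \|X-X_C^\Pi X\|_F^2\le\frac{r+1}{r+1-k}\,\|X-X_{(k)}\|_F^2 .$$

They also showed that this trade-off is optimal up to lower order terms, and that $C$ can be found deterministically in $O(rnm^\omega\log m)$ arithmetic operations.

The running time of randomized algorithms has since dropped to nearly the time needed to read the input. They find low-rank approximations and good column subsets in time $\widetilde O(\mathrm{nnz}(X))+(m+n)\,\mathrm{poly}(k/\varepsilon)$, where $\mathrm{nnz}(X)$ counts the nonzero entries [4, 7]. The standard deterministic methods have not kept up. They compute a partial singular value decomposition (SVD) or multiply $X$ by at least $k$ dense vectors, which ordinarily costs $k$ operations per nonzero.

We reduce this overhead to an arbitrarily small power. Throughout, $X$ has integer entries of at most $b$ bits, and time means bit operations on a random access machine. The notation $\widetilde O$ hides factors polynomial in $b$ and $\log(mn/\eta)$. Implicit constants and degrees of polynomials may depend on $\delta$.

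THEOREM 1.1. *For every $\delta>0$ there is a deterministic algorithm that, given $X$, integers $1\le k\le r\le n$ and $0<\eta\le\varepsilon\le 1/2$, finds a set $C$ of $r$ columns with*

$$\|X-X_C^\Pi X\|_F^2\le(1+\varepsilon)\frac{r+1}{r+1-k}\|X-X_{(k)}\|_F^2+\eta\|X\|_F^2 .$$

*Its running time is*

$$(1.2)\qquad \widetilde O\big(\mathrm{nnz}(X)\,\varepsilon^{-6}(r/\eta)^\delta+(m+n)\,\mathrm{poly}(r/\eta)\big).$$

Theorem 1.1 follows from a coreset construction. For a subspace $W\subseteq\mathbb R^m$ and weights $w_i\ge0$, let $\mathrm{cost}_w(W)=\sum_iw_i\,\mathrm{dist}(x_i,W)^2$. We write $\mathrm{cost}(W)$ when all weights are $1$.

THEOREM 1.2. *In time (1.2), one can deterministically find nonnegative integer weights $w$, of which $\widetilde O(\mathrm{poly}(r/\eta))$ are nonzero, such that every subspace $W$ of dimension at most $r$ satisfies*

$$|\mathrm{cost}_w(W)-\mathrm{cost}(W)|\le\varepsilon\,\mathrm{cost}(W)+\eta\|X\|_F^2 .$$

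*In the same time, one can find $Q\in\mathbb R^{m\times r}$ and $Y\in\mathbb R^{r\times n}$ with $\|X-QY\|_F^2\le(1+\varepsilon)\|X-X_{(r)}\|_F^2+\eta\|X\|_F^2$.*

For each $\delta$ the algorithm is a single program, with no advice and no unproved hypothesis.

These results fall short of a complete derandomization because of the additive term. Taking $\eta=\varepsilon/\kappa$, where $\kappa=\|X\|_F^2/\|X-X_{(k)}\|_F^2$, gives a purely relative guarantee. This costs a factor $\kappa^\delta$ in the first term of (1.2), and a factor $\mathrm{poly}(\kappa)$ in the second. We do not know how to remove the latter. The degree of the polynomial is also large, so the algorithm is of theoretical interest only.

**1.1 Relation to previous work** Fast column sampling began with the additive-error algorithm of Frieze, Kannan and Vempala [11]. The deterministic algorithm for (1.1) derandomizes volume sampling, following Deshpande and Rademacher [9]. Other deterministic selection methods start from an SVD [3, 19]. Frequent Directions [13] avoids a full SVD but does not exploit sparsity, and its sparse variant [12] is randomized. Figure 1 compares some of these results.

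| Paper | Columns | Ratio | Running time | Deterministic |
|---|---|---|---|---|
| This work | $r$ | $(1+\varepsilon)\frac{r+1}{r+1-k}$, plus additive error | (1.2) | Yes |
| [14] | $r$ | $\frac{r+1}{r+1-k}$ | $O(rnm^\omega\log m)$ | Yes |
| [19] | $k$ | $k+1$ | SVD $+\,O(mnk)$ | Yes |
| [13] | (a subspace) | $1+\varepsilon$ | $O(mnk/\varepsilon)$ | Yes |
| [4] | $O(k/\varepsilon)$ | $1+\varepsilon$ | $\widetilde O(\mathrm{nnz}(X)+(m+n)\mathrm{poly}(k/\varepsilon))$ | No |

Figure 1: Error and running time of some low-rank approximation algorithms

Fast rectangular matrix multiplication nearly removes the factor $k$ for dense matrices, but it pays for the zeros. At density $k^{-1/2}$, it costs at least $\sqrt k$ operations per nonzero. Alman and Vassilevska Williams [1] recently saved a small power of $k$ for exact products in this range. We never compute such products exactly on the whole input.

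Coresets as in Theorem 1.2 are known as projection-cost preserving sketches [8]. Feldman, Volkov and Rus [10] construct them by greedily approximating a sum of outer products, and we use that idea. We also use CountSketch [6], its second-moment analysis [18], Reed–Solomon isolation [15, 17] and merge-and-reduce [2]. Recovering the large entries of a matrix product, a task related to Section 3, is studied in [5].

**1.2 Our Techniques** A small group of columns can be thinned out greedily once its Gram matrix is known. Rectangular multiplication computes Gram matrices of long dense vectors in nearly the time needed to read them. We therefore replace each column by a dense *feature vector*, not much longer than its number of nonzeros. The projection of the column onto any low-dimensional subspace should be approximately a linear function of its features. Two obstacles arise.

The first is that the error must be small compared with the residual $x_i-y_i$, where $y_i$ is a current low-rank approximation of $x_i$. This residual is dense, and we cannot afford to write it down. In Section 3 we obtain a decomposition

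$$x_i\approx z_i+\kappa_i\circ y_i ,$$

where $z_i$ is sparse and no larger in order than the residual, $\circ$ is the entrywise product, and $\kappa_i$ is a combination of fixed sets of rows. We find $z_i$ from sums of *cubes* of the entries of $y_i$ over those sets. These sums are entries of a low-rank matrix. Unlike linear sums, they do not let many small entries add up to a large error.

The second obstacle is that a fixed hash function can be defeated by the input. We give different groups of columns different seeds, running through an entire small family. In Section 4 we prove that, for any subspace, most seeds work for *all* well-spread sparse vectors at once. The proof bounds a product of squared bucket sums from different hash functions. Its mean depends only on the Euclidean norm, so spiky vectors in the subspace do no harm.

Section 5 turns the features into a coreset. Section 6 alternates between building a coreset and improving the approximation.

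## 2 Preliminaries and Notation

We write $\|\cdot\|$ for the Euclidean or spectral norm. For a matrix $Q$, we write $Q_j$ for its $j$th row and $Q_S$ for its rows in $S$. The support of $x_i$ is $T_i$.

LEMMA 2.1. (Lotti and Romani [16]) *For every $\delta>0$ there is an integer $t$ such that a matrix product with dimensions $P,P,P^t$, in any order, takes $O(P^{t+1+\delta})$ arithmetic operations.*

The algorithm is a fixed rational bilinear scheme applied recursively, so intermediate numbers grow by only $O(\log P)$ bits. The next lemma is the greedy form of Maurey's argument [20].

LEMMA 2.2. *Given the Gram matrix of vectors $Z_1,\dots,Z_g$ with mean $\bar Z$, one can find $i_1,\dots,i_s$, with repetition allowed, such that*

$$\Big\|\frac1s\sum_lZ_{i_l}-\bar Z\Big\|\le\frac{\max_i\|Z_i\|}{\sqrt s}.$$

*This takes $\mathrm{poly}(g,s)$ operations.*

*Proof.* Adding $Z_i-\bar Z$ to any vector, for uniformly random $i$, increases its squared norm by at most $\max_i\|Z_i\|^2$ in expectation. Choose the best $i$ at each step. ∎

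LEMMA 2.3. *Let $N=2^\ell$. Given sets $S_1,\dots,S_A\subseteq[m]$ and maps $o_a:S_a\to\mathbb F_2^\ell$, one can find $\pi:[m]\to\mathbb F_2^\ell$ such that, for every $a$, each fiber of $\pi+o_a$ on $S_a$ has size at most*

$$2\lceil |S_a|/N\rceil+\log_2(2AN).$$

*The time is $m+\sum_a|S_a|$, up to factors polylogarithmic in $mAN$.*

*Proof.* We use conditional expectations, as in [21]. Let $Y_{a,v}$ be the size of the fiber over $v$, and put

$$\Psi=\sum_{a,v}2^{Y_{a,v}}4^{-\lceil|S_a|/N\rceil}.$$

For uniformly random $\pi$ we have $\mathbb E\,2^{Y_{a,v}}\le e^{|S_a|/N}$, so $\mathbb E\Psi\le AN$. Fix the first bit of every $\pi(j)$, then the second bit, and so on, each time minimizing the conditional expectation of $\Psi$.

While the $l$th bits are being fixed, the conditional expectation of the $(a,v)$ term depends only on $a$ and the first $l$ bits of $v$. It is a product of powers of $1+2^{l-\ell}$ and $1+2^{l-1-\ell}$, whose exponents we keep in counters. A choice for $j$ affects two prefixes for each $S_a\ni j$, which gives the running time. Evaluating these terms with relative error $O(1/(m\ell))$, for a small enough constant, loses at most a factor $2$ in total. Thus $\Psi\le2AN$ at the end. ∎

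**Parameters.** We may assume that $\delta\le1$ and that $\varepsilon$ is below a small constant. Let $R$ be the least power of two exceeding both $r\log_2(2mn)/\eta$ and a large constant. Put

$$q=\lceil27/\delta\rceil,\qquad g_0=R^{12},\qquad g=R^{24},\qquad B=R^{27},\qquad M=R^{600q}.$$

Let $\Lambda$ be a sufficiently large constant multiple of $\log(mnR)$. Then $r,1/\varepsilon\le R$, $\Lambda=O(R)$ and $r\Lambda/\varepsilon=O(R\log R)$.

**Normalization.** Weights for the parts of a partition of the columns can be combined, and their errors add. Discard zero columns. Divide the others into $\widetilde O(1)$ classes by rounding their norms and support sizes up to powers of two. Until the proof of Theorem 1.2 we work with one class, and $n$ denotes its size.

After scaling, $1/2<\|x_i\|\le1$ and $|T_i|\le D$. Here $D\ge M$ is a power of two with $nD\le2\,\mathrm{nnz}(X)+nM$ and $D\le 2m+M$.

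Section 4 uses $\tau=\mathrm{poly}(R)$ seeds. Set aside fewer than $g\tau$ columns, each with weight $1$, so that $g\tau$ divides $n$. Divide the remaining columns into *groups* of size $g$, and assign each seed to equally many groups. The seed of column $i$ is $t(i)$.

Call a row *frequent* if it lies in more than $n/B$ of the supports, and *rare* otherwise. There are at most $DB$ frequent rows. By Lemma 2.3 with zero offsets, we can partition $[m]$ into $D$ *blocks* so that

$$(2.1)\qquad\text{each block has at most }\Lambda\text{ rows of each }T_i\text{ and at most }3B\text{ frequent rows.}$$

**Fast computations.** Call a computation *fast* if it takes time

$$\widetilde O\big(nD\varepsilon^{-6}R^{2\delta}+(m+n)\,\mathrm{poly}(R)\big).$$

Let $D'=\widetilde O(D\varepsilon^{-6}R^\delta)$. Apply Lemma 2.1 with $P=g$ and $\delta/24$ in place of $\delta$. After padding and cutting matrices into pieces, each of the following is fast:

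* **(M1)** multiplying an $n\times g$ matrix by a $g\times D'$ matrix;
* **(M2)** multiplying an $n\times D'$ matrix by a $D'\times g$ matrix, even if the $n$ rows form $\mathrm{poly}(R)$ parts with different right factors;
* **(M3)** computing the Gram matrices of $n/g$ groups of $g$ vectors of length $D'$.

DEFINITION 2.1. *An* approximation *consists of $V\in\mathbb R^{m\times r}$ and $c_1,\dots,c_n\in\mathbb R^r$, with $\|V\|\le2$ and $\|c_i\|\le2$. We write $y_i=Vc_i$, $e_i=x_i-y_i$ and $\Delta=\sum_i\|e_i\|^2$.*

Note that $\|e_i\|\le5$. We describe the algorithm with exact cube roots and singular vectors, and discuss rounding in Section 6.

## 3 Splitting a column by power sums

Choose a prime $p=\Theta(\Lambda^3/\varepsilon^3)$ with $p\ge8\Lambda^3/\varepsilon^3$, and let $p'=(p+1)/2$. Label row $j$ by the polynomial $f_j$ over $\mathbb F_p$ whose coefficients are the binary digits of $j$. Distinct labels agree at no more than $\Lambda$ points.

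For each block and each $u,v\in\mathbb F_p$, the rows $j$ of that block with $f_j(u)=v$ form a *cell*. There are $Dp^2=\widetilde O(D\varepsilon^{-6})$ cells, and each row lies in $p$ of them.

LEMMA 3.1. *Given an approximation, a fast algorithm finds vectors $z_i$ supported on $T_i$, numbers $\rho_i$, and sets $\mathcal C_i$ of cells with the following properties. If $\kappa_i=\frac1{p'}\sum_{\Gamma\in\mathcal C_i}\mathbf 1_\Gamma$, then*

$$\|z_i\|\le2\|e_i\|,\qquad\|x_i-z_i-\kappa_i\circ y_i\|\le2\varepsilon\|e_i\|,\qquad\big|\rho_i-\|e_i\|^2\big|\le4\varepsilon\|e_i\|^2 .$$

*Proof.* Fix $i$ and drop it from the notation. Since $x$ vanishes outside $T$,

$$\|e\|^2=\|x_T-y_T\|^2+\|y_{T^c}\|^2 .$$

Let $j\in T$. By (2.1), at most $\Lambda^2$ cells through $j$ contain another row of $T$. Choose $p'$ cells through $j$ that contain none, and let $\kappa^j$ be the average of their indicators. Then $\kappa^j$ equals $1$ at $j$. It vanishes on $T\setminus\{j\}$ and outside the block of $j$, and it is at most $\theta=2\Lambda/p$ elsewhere.

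Let $\mathcal C$ consist of all the chosen cells, so that $\kappa=\sum_{j\in T}\kappa^j$. Then $\kappa=1$ on $T$, and $0\le\kappa\le\Lambda\theta\le\varepsilon$ outside $T$. For $j\in T$, define the real number

$$\widehat y_j=\Big(\sum_u\kappa^j_u\,y_u^3\Big)^{1/3}.$$

If $S$ is the block of $j$, then $|\widehat y_j^{\,3}-y_j^3|\le\theta\|y_{S\setminus T}\|^3$. The inequality $|a-a'|^3\le4|a^3-a'^3|$ gives

$$|\widehat y_j-y_j|\le(4\theta)^{1/3}\|y_{S\setminus T}\|.$$

Each block occurs for at most $\Lambda$ values of $j$. Hence

$$\|\widehat y-y_T\|^2\le\Lambda(4\theta)^{2/3}\|y_{T^c}\|^2\le\varepsilon^2\|e\|^2 .$$

Put $z=x-\widehat y$ on $T$, and $z=0$ elsewhere. The first claim follows. The vector $x-z-\kappa\circ y$ equals $\widehat y-y$ on $T$ and $-\kappa\circ y$ outside $T$, which gives the second. Finally, put

$$\rho=\|z\|^2+\Big(\|y\|^2-\sum_u\kappa_uy_u^2\Big).$$

The first term is within $3\varepsilon\|e\|^2$ of $\|x_T-y_T\|^2$. The second is within $\varepsilon\|e\|^2$ of $\|y_{T^c}\|^2$.

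For the running time, $\|y_i\|^2=c_i^TV^TVc_i$ is cheap to compute. Everything else is obtained from the power sums

$$\sum_{u\in\Gamma}(y_i)_u^s=\Big\langle c_i^{\otimes s},\ \sum_{u\in\Gamma}V_u^{\otimes s}\Big\rangle,\qquad s=2,3.$$

The tensors on the right take time $\widetilde O((m+n)\,\mathrm{poly}(R))$ to form. Since $r^3\le g$, (M1) gives the sums for all $i$ and $\Gamma$. The remaining work is $\widetilde O(p)$ per nonzero. ∎

## 4 Bound on the sketching error for sparse vectors

Consider functions $h_a:[K]\to[N]$ and $\sigma_a:[K]\to\{\pm1\}$, for $a\in[d]$. Let $S_a$ be the $N\times K$ matrix whose $j$th column has the single nonzero entry $\sigma_a(j)$, in row $h_a(j)$. Let $\Phi$ be obtained by stacking the matrices $S_a/\sqrt d$. Call $T\subseteq[K]$ *spread* if every $h_a$ is at most $\Lambda$-to-one on $T$.

THEOREM 4.1. *Suppose the pairs $(h_a(j),\sigma_a(j))$ are uniform and $16q$-wise independent, $d\ge8q$, and $\beta=K/N\ge1$. Let $E\subseteq\mathbb R^K$ be a subspace of dimension at most $\nu$. With probability $1-O((d\nu\beta)^{8q}K^{-1/2})$, every $y\in E$ and every spread set $T$ satisfy*

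$$\|(\Phi^T\Phi y-y)_T\|^2\le O\Big(\frac\Lambda d+\frac{d\,|T|^{1-1/q}K^{1/q}}N\Big)\|y\|^2 .$$

*Proof.* Let the columns of $U$ be an orthonormal basis of $E$. Call $j$ *heavy* if $\|U_j\|^2>K^{1/(4q)-1}$, and *light* otherwise. There are at most $\nu K^{1-1/(4q)}$ heavy indices. Split $U=U^H+U^L$ by rows accordingly. By the triangle inequality, it suffices to bound the left side for $y=U^Hc$ and for $y=U^Lc$, where $\|c\|=1$.

For such $y$, put

$$\zeta_{a,j}=\sum_{u\ne j:\ h_a(u)=h_a(j)}\sigma_a(u)y_u,\qquad\text{so that}\qquad(\Phi^T\Phi y-y)_j=\frac1d\sum_a\sigma_a(j)\zeta_{a,j}.$$

We use three events.

*(a) Both $\|S_aU^H\|^2$ and $\|S_aU^L\|^2$ are at most $2$, for every $a$.* For any fixed matrix $U'$, expanding the square and using four-wise independence gives

$$(4.1)\qquad\mathbb E\,\|U'^TS_a^TS_aU'-U'^TU'\|_F^2\le2\|U'\|_F^4/N .$$

Thus (a) fails with probability $O(d\nu^2/N)$.

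*(b) No index $j$ collides with a heavy index other than itself under $8q$ different functions $h_a$.* By a union bound, this fails with probability at most

$$Kd^{8q}\big(\nu K^{1-1/(4q)}/N\big)^{8q}=(d\nu\beta)^{8q}/K .$$

*(c) For every $I\subseteq[d]$ of size $q$ and every $y=U^Lc$ with $\|c\|=1$,*

$$\sum_j\prod_{a\in I}\zeta_{a,j}^2\le2KN^{-q}.$$

Fix $I$. The left side equals $\langle A,c^{\otimes2q}\rangle$ for a random tensor $A$. For fixed $c$, its mean is

$$\sum_j\prod_{a\in I}\Big(\frac1N\sum_{u\ne j}y_u^2\Big)\le KN^{-q}.$$

Since $N\le K$, it is enough to show that $\|A-\mathbb EA\|_F\le K^{1-q}$.

Expand $A=\sum_\alpha\chi_\alpha A_\alpha$, where $\alpha$ lists an index $j$ and two indices $u_a,u_a'\ne j$ for each $a\in I$. The tensor $A_\alpha$ is a product of $2q$ light rows, so $\|A_\alpha\|_F\le K^{1/4-q}$. The coefficient $\chi_\alpha\in\{0,\pm1\}$ vanishes unless $h_a(u_a)=h_a(u_a')=h_a(j)$ for every $a\in I$.

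If $\alpha$ and $\alpha'$ share no index of $[K]$, their coefficients are independent. Otherwise, their required collisions form a connected graph on $v\le4q+1$ indices. The collisions along a spanning tree have joint probability $N^{-(v-1)}$. This bounds both $\mathbb E|\chi_\alpha\chi_{\alpha'}|$ and $\mathbb E|\chi_\alpha|\,\mathbb E|\chi_{\alpha'}|$. There are $O(K^v)$ pairs with $v$ distinct indices, and therefore

$$\mathbb E\|A-\mathbb EA\|_F^2=O\big(K\beta^{4q}\cdot K^{1/2-2q}\big).$$

By Markov's inequality and a union bound over $I$, event (c) fails with probability $O(d^q\beta^{4q}K^{-1/2})$.

Now assume all three events, and let $T$ be spread. We have $\zeta_{a,j}=(S_ay)_{h_a(j)}-\sigma_a(j)y_j$. So (a) gives $\sum_{j\in T}\zeta_{a,j}^2\le6\Lambda$ for each $a$.

For each $j$, divide the sum $\frac1d\sum_a\sigma_a(j)\zeta_{a,j}$ into its $8q$ terms of largest absolute value and the rest. By Cauchy–Schwarz, the first parts have total square over $T$ at most

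$$\frac{8q}{d^2}\sum_a\sum_{j\in T}\zeta_{a,j}^2\le\frac{48q\Lambda}d .$$

For $y=U^Hc$, the remaining terms vanish by (b). For $y=U^Lc$, their sum has absolute value at most $\zeta_j^*$, the $q$th largest of the numbers $|\zeta_{a,j}|$. Event (c) gives $\sum_j(\zeta_j^*)^{2q}\le2d^qKN^{-q}$. Hölder's inequality then yields

$$\sum_{j\in T}(\zeta_j^*)^2\le|T|^{1-1/q}(2K)^{1/q}d/N .\qquad∎$$

We now apply the theorem to pieces of $[m]$ that are small enough for us to list every seed.

LEMMA 4.1. *A fast algorithm constructs matrices $\Phi_1,\dots,\Phi_\tau$, each with $m$ columns, $\widetilde O(D\varepsilon^{-6}R^\delta)$ rows, and $\widetilde O(\varepsilon^{-2})$ nonzeros per column. Every $z$ supported on $T_i$ satisfies $\|\Phi_{t(i)}z\|^2\le\Lambda\|z\|^2$.*

*Moreover, let $Q$ be any matrix with $m$ rows, at most $2r$ columns, and $\|Q\|\le2$. Then $\frac1\tau\sum_t\|\Phi_tQ\|_F^2\le8r$. There are also numbers $\gamma_i\ge0$, with $\sum_i\gamma_i^2=O(nR^{-26})$, such that*

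$$\|Q^T\Phi_{t(i)}^T\Phi_{t(i)}z-Q^Tz\|\le(O(\varepsilon)+\gamma_i)\|z\|$$

*for every $i$ and every $z$ supported on $T_i$.*

*Proof.* Divide the blocks into $D/M$ sets of $M$ blocks. The frequent rows in one such set form a *sector*. By (2.1), a sector has at most $K=3BM$ rows, of which at most $\Lambda M$ lie in any $T_i$. Number its rows within $[K]$, adding dummy rows as needed.

Choose a power of four $d$ and a power of two $N\ge\Lambda M$ with

$$d=\Theta(\Lambda/\varepsilon^2),\qquad N=\Theta(d\Lambda MB^{1/q}/\varepsilon^2).$$

Then $1\le K/N\le3B$. For $|T|\le\Lambda M$, the bound in Theorem 4.1 is $O(\varepsilon^2)\|y\|^2$. With $\nu=2r$, its failure probability is

$$O(R^{248q}M^{-1/2})=O(R^{-56}).$$

Identify $[N]$ with $\mathbb F_2^{\log_2N}$. Polynomials of degree below $16q$ over a binary field give a $16q$-wise independent family of pairs $(h_a^t(j),\sigma_a^t(j))$. It has $\tau=(dKN)^{O(q)}=\mathrm{poly}(R)$ seeds $t$. We use the same family in every sector.

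Apply Lemma 2.3 with one set for each column $i$, sector and $a\in[d]$. The set is the part of $T_i$ in that sector, and its offset is $h_a^{t(i)}$. Replace every $h_a^t$ by $h_a^t+\pi$, where $\pi$ is the resulting map. Now $T_i$ is spread in every sector for its own seed $t(i)$. Since $\pi$ does not depend on $t$, the family is still $16q$-wise independent.

Let $\Phi_t$ act on each sector $\mu$ by the corresponding matrix $\Phi_{t,\mu}$, using separate output coordinates, and let it vanish on rare rows. It has $(D/M)dN=\widetilde O(D\varepsilon^{-6}R^\delta)$ rows. The bound on $\|\Phi_{t(i)}z\|$ follows from spreadness. The bound on the average of $\|\Phi_tQ\|_F^2$ follows from $\mathbb E_t\,\Phi_{t,\mu}^T\Phi_{t,\mu}=I$.

Call $\mu$ *good for $t$* if Theorem 4.1 succeeds for the range of $Q_\mu$, and *bad* otherwise. We bound the error for column $i$, with $t=t(i)$, in three parts.

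For a unit vector $c$, the good sectors contribute at most

$$O(\varepsilon)\sum_\mu\|Q_\mu c\|\,\|z_\mu\|=O(\varepsilon)\|z\|$$

to the error in direction $c$.

The bad sectors contribute at most $\alpha_t\|z\|$, where

$$\alpha_t^2=2\sum_{\mu\text{ bad for }t}\big(\Lambda\|\Phi_{t,\mu}Q_\mu\|_F^2+\|Q_\mu\|_F^2\big).$$

Apply (4.1) to single columns and use Minkowski's inequality. This gives $\mathbb E_t\|\Phi_{t,\mu}Q_\mu\|_F^4\le3\|Q_\mu\|_F^4$. By Cauchy–Schwarz,

$$\mathbb E_t\,\alpha_t^2=O(\Lambda rR^{-28})=O(R^{-26}).$$

The rare rows contribute at most $\alpha_i'\|z\|$, where $\alpha_i'^2$ is the sum of $\|Q_j\|^2$ over rare $j\in T_i$. By the definition of rare rows, $\sum_i\alpha_i'^2\le8rn/B$.

All seeds are used equally often, so $\gamma_i=\alpha_{t(i)}+\alpha_i'$ has the required properties. ∎

## 5 Bounds on weighted column samples

THEOREM 5.1. *Given an approximation with error $\Delta$, each of the following can be done by a fast algorithm.*

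1. *Given $Q$ with at most $r$ columns and $\|Q\|\le2$, find vectors $\widehat u_i$ such that*

$$\sum_i\|\widehat u_i-Q^Tx_i\|^2\le O(\varepsilon^2)\Delta+O(n/R).$$

2. *Find nonnegative integer weights $w$, of which $\mathrm{poly}(R)$ are nonzero, such that every $W$ of dimension at most $r$ satisfies*

$$|\mathrm{cost}_w(W)-\mathrm{cost}(W)|\le O(\varepsilon)(\mathrm{cost}(W)+\Delta)+O(n/R).$$

*Proof.* Run Lemma 3.1. For each cell $\Gamma$ with $V_\Gamma\ne0$, let $v_\Gamma$ be a power of two between $\|V_\Gamma\|_F$ and $2\|V_\Gamma\|_F$. Ignore the other cells. Let $\phi_i(\Gamma)=v_\Gamma/p'$ for $\Gamma\in\mathcal C_i$, and $\phi_i(\Gamma)=0$ otherwise. The feature vector of column $i$ is

$$F_i=\big(c_i,\ \Phi_{t(i)}z_i,\ \phi_i\otimes c_i\big).$$

We store only the factors of the tensor product. Each row lies in $p$ cells, so $\|\phi_i\|^2\le4p\|V\|_F^2/p'^2=O(r)$. Hence $\|F_i\|^2=O(R)$.

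For any $Q$ as in Lemma 4.1, define

$$(5.1)\qquad\widehat u_i=(\Phi_{t(i)}Q)^T\Phi_{t(i)}z_i+\sum_\Gamma\phi_i(\Gamma)\frac{Q_\Gamma^TV_\Gamma}{v_\Gamma}\,c_i .$$

The second term is exactly $Q^T(\kappa_i\circ y_i)$. Lemmas 3.1 and 4.1 therefore give

$$(5.2)\qquad\xi_i:=\|\widehat u_i-Q^Tx_i\|\le O(\varepsilon)\|e_i\|+O(\gamma_i).$$

Also, $\widehat u_i=L_{t(i)}F_i$ for linear maps $L_t$ satisfying

$$(5.3)\qquad\frac1\tau\sum_t\|L_t\|_F^2\le8r+p\|Q\|_F^2=O(R^4).$$

For part 1, form all the matrices $\Phi_tQ$ and $Q_\Gamma^TV_\Gamma/v_\Gamma$, in time $\widetilde O(m\,\mathrm{poly}(R))$. Then evaluate (5.1) by (M2), multiplying by $c_i$ last. The error bound follows from (5.2).

For part 2, let $Z_i=(\rho_i,F_iF_i^T)$, so that $\|Z_i\|=O(R)$. Within a group,

$$\langle Z_i,Z_l\rangle=\rho_i\rho_l+\Big(\langle c_i,c_l\rangle\big(1+\langle\phi_i,\phi_l\rangle\big)+\langle\Phi_tz_i,\Phi_tz_l\rangle\Big)^2 .$$

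All these Gram matrices can be computed by (M3). In each group, use Lemma 2.2 to select $g_0$ columns, and give each selection weight $g/g_0=g_0$. Let $w'$ be the resulting weights. Then $w_i'\le g$, and each group $G$ satisfies

$$(5.4)\qquad\Big\|\sum_{i\in G}(w_i'-1)Z_i\Big\|=O(gR^{-5}).$$

Fix $W$, and let $d_i=\mathrm{dist}(x_i,W)^2$. Let $Q$ be an orthonormal basis of $W+\mathrm{range}(V)$. Let $P$ be the projection, in these coordinates, onto the orthogonal complement of $W$. Since $y_i$ lies in the range of $Q$,

$$d_i=\|e_i\|^2-\|Q^Te_i\|^2+\|PQ^Tx_i\|^2 .$$

We compare this with

$$\widehat d_i=\rho_i-\|\widehat u_i-Q^TVc_i\|^2+\|P\widehat u_i\|^2 .$$

Use $\|Q^Te_i\|\le\|e_i\|$ and $\|PQ^Tx_i\|^2\le d_i$. Together with (5.2), these give

$$(5.5)\qquad\begin{aligned}|\widehat d_i-d_i|&\le4\varepsilon\|e_i\|^2+2\xi_i\big(\|e_i\|+\sqrt{d_i}\big)+2\xi_i^2\\&\le O(\varepsilon)\big(d_i+\|e_i\|^2\big)+O(\gamma_i^2/\varepsilon).\end{aligned}$$

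On a group with seed $t$, the number $\widehat d_i$ is a fixed linear functional of $Z_i$, of norm $O(\|L_t\|_F^2+r)$. So (5.3) and (5.4) imply

$$\Big|\sum_i(w_i'-1)\widehat d_i\Big|=O(n/R).$$

It remains to sum (5.5) with weights $w_i'+1$. The first coordinate of (5.4) and Lemma 3.1 give $\sum_iw_i'\|e_i\|^2=O(\Delta+n/R)$. Also,

$$\sum_i(w_i'+1)\gamma_i^2/\varepsilon=O(gR\cdot nR^{-26})=O(n/R).$$

Consequently,

$$|\mathrm{cost}_{w'}(W)-\mathrm{cost}(W)|\le O(\varepsilon)\big(\mathrm{cost}_{w'}(W)+\mathrm{cost}(W)+\Delta\big)+O(n/R).$$

Since $\varepsilon$ is small, the term $\mathrm{cost}_{w'}(W)$ on the right can be absorbed. Thus $w'$ satisfies the required inequality.

Finally, we shrink the support. We have a list of $n/g_0$ selections of equal weight. Divide it into batches of size $2g_0$, keeping any incomplete batch unchanged. In each full batch, apply Lemma 2.2 to the vectors $(\|x_i\|^2,x_ix_i^T)$ to choose $g_0$ selections of twice the weight. Repeat on the new selections.

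The squared distance to $W$ is a linear functional of these vectors, of norm at most $\sqrt{r+1}$. Each of the at most $\log_2n$ levels therefore changes the cost by $O(n\sqrt{r/g_0})$, for a total of $O(n/R)$. At most $O(g_0\log n)$ columns remain. The Gram matrices here are computed directly, using $O((n/g_0)\,g_0D)=O(nD)$ operations over all levels. ∎

## 6 Fast column selection algorithm

The following procedure is run on each normalized class.

**Algorithm 1** `Column-Coreset`

**Input:** Columns $x_1,\dots,x_n$, normalized as in Section 2.

**Output:** Weights $w$ and an approximation $(V,c_1,\dots,c_n)$.

**Procedure:**

1. Construct the blocks, the cells and the matrices $\Phi_t$. Set $V\leftarrow0$ and all $c_i\leftarrow0$.
2. Repeat $\log_2R$ times:
   - (a) Compute weights $w$ by part 2 of Theorem 5.1.
   - (b) Let $Q$ be an orthonormal basis of a subspace of dimension at most $r$ that minimizes $\mathrm{cost}_w$. Add zero columns to $Q$ if needed.
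   - (c) Compute $\widehat u_i$ by part 1 of Theorem 5.1.
   - (d) Set $V\leftarrow Q$, and let $c_i$ be the point of the unit ball closest to $\widehat u_i$.
3. Compute $w$ by part 2 of Theorem 5.1 once more. Return it with the current approximation.

THEOREM 6.1. *Let $\mathrm{OPT}$ be the minimum cost of a subspace of dimension at most $r$. Algorithm 1 is fast. Its output satisfies $\Delta\le4\,\mathrm{OPT}+O(n/R)$ and, for every $W$ of dimension at most $r$,*

$$|\mathrm{cost}_w(W)-\mathrm{cost}(W)|\le O(\varepsilon)\,\mathrm{cost}(W)+O(n/R).$$

*Proof of Correctness.* Initially $\Delta\le n$. Apply part 2 of Theorem 5.1 to the subspace found in step 2(b) and to an optimal subspace. It shows that

$$\mathrm{cost}(\mathrm{range}\,Q)\le2\,\mathrm{OPT}+O(\varepsilon)\Delta+O(n/R).$$

Since $\|Q^Tx_i\|\le1$, projecting $\widehat u_i$ onto the unit ball does not increase its error. By Pythagoras and part 1, the new error is

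$$\Delta'\le\mathrm{cost}(\mathrm{range}\,Q)+\sum_i\|\widehat u_i-Q^Tx_i\|^2\le2\,\mathrm{OPT}+\Delta/2+O(n/R).$$

After $\log_2R$ rounds, $\Delta\le4\,\mathrm{OPT}+O(n/R)$. The claim about $w$ follows from Theorem 5.1 and $\mathrm{OPT}\le\mathrm{cost}(W)$.

*Proof of Running Time.* Step 2(b) involves only $\mathrm{poly}(R)$ columns. The other steps have been shown to be fast, and there are $O(\log R)$ rounds.

It remains to specify the precision. Only the cube roots in Lemma 3.1 and steps 2(b) and 2(d) are inexact. Perform them in fixed point, with absolute error $(mnR)^{-100}$. In step 2(b), it suffices to be this close to an orthonormal basis whose cost is this close to the minimum. An approximate eigendecomposition of the small weighted Gram matrix gives such a basis, after negligible eigenvalues are discarded. No spectral gap is needed.

The rounded $V$, $Q$ and $c_i$ have norm at most $2$, as the lemmas require. Rounding adds less than $R^{-13}$ to each $\xi_i$ and to the error of each $\rho_i$, and less than $n/R$ to $\Delta'$. These amounts are absorbed by the additive terms above. Apart from the floating-point comparisons in Lemma 2.3, all other arithmetic is exact, on numbers with $\widetilde O(1)$ bits. ∎

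*Proof of Theorem 1.2.* Combine the weights from all classes and the columns set aside. In a normalized class, $n\le4\sum_i\|x_i\|^2$. After undoing the scaling, the additive errors therefore total $O(\|X\|_F^2/R)$. Rescaling $\varepsilon$, $\eta$ and $\delta$ by constants gives the first claim and the time bound (1.2).

For the factorization, let $Q$ be an orthonormal basis of a subspace minimizing the combined weighted cost. Its true cost is at most

$$(1+O(\varepsilon))\|X-X_{(r)}\|_F^2+O(\eta)\|X\|_F^2 .$$

In each class, use the final approximation and part 1 of Theorem 5.1 to estimate the vectors $Q^Tx_i$. Compute them directly for the columns set aside. Let $Y$ consist of these vectors, with the scaling undone.

The optimal costs of the classes sum to at most $\|X-X_{(r)}\|_F^2$. By Theorem 6.1,

$$\|Y-Q^TX\|_F^2\le O(\varepsilon^2)\|X-X_{(r)}\|_F^2+O(\eta)\|X\|_F^2 .$$

Pythagoras and a further rescaling of the constants finish the proof. ∎

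*Proof of Theorem 1.1.* Apply Theorem 1.2 with parameters $\varepsilon/4$, $\eta'=\eta/(4r)$ and $\delta/2$. Let $\widetilde X$ have columns $\sqrt{w_i}\,x_i$, for $w_i>0$. If its rank is at most $r$, take a spanning set of columns and extend it to a set $C$ of size $r$. Otherwise, apply the deterministic algorithm for (1.1) to $\widetilde X$.

That algorithm needs only the Gram matrix of the retained columns and their weights. Indeed, after choosing a set $S$, the conditional expected error of volume sampling is

$$(r-|S|+1)\,\frac{\mathbb S_{r-|S|+1}(G)}{\mathbb S_{r-|S|}(G)},\qquad G=\widetilde X^T(I-X_S^\Pi)\widetilde X,$$

where $\mathbb S_j(G)$ is the sum of the principal $j\times j$ minors [9, 14]. The matrix $G$ is similar to the rational matrix $\mathrm{diag}(w)X^T(I-X_S^\Pi)X$, restricted to the support of $w$. Minimizing this expression one column at a time takes $\widetilde O(m\,\mathrm{poly}(r/\eta))$ bit operations.

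Let $W_C$ be the span of the selected columns, let $W_k$ be an optimal subspace of dimension at most $k$ for $X$, and put $\alpha=\frac{r+1}{r+1-k}$. In both cases $\mathrm{cost}_w(W_C)\le\alpha\,\mathrm{cost}_w(W_k)$. Therefore

$$(1-\varepsilon/4)\,\mathrm{cost}(W_C)\le\alpha(1+\varepsilon/4)\|X-X_{(k)}\|_F^2+(\alpha+1)\eta'\|X\|_F^2 .$$

Since $\alpha+1\le3r$, dividing by $1-\varepsilon/4$ proves the theorem. ∎
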